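\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\gam}{\gamma}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\CC}{\mathbb C}
\newcommand{\bv}{\bar v}
\newcommand{\rr}{\mathsf r}

\title{\bf The spectrum of the boundary-driven multiparticle asymmetric diffusion model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the complete spectrum of the multiparticle asymmetric diffusion model (MADM) with integrable reservoirs, and of its higher spin version, the open q-Hahn process. A number is an eigenvalue of the generator if and only if it is the logarithmic derivative at $1$ of a solution of one explicit Baxter equation. This holds for every length, asymmetry, spin and pair of reservoir densities, and also with a counting field for the current. The underlying Q-operator is the transition matrix of a discrete-time process with reservoirs. As a consequence we obtain an exact formula for all cumulants of the current at finite length. To our knowledge, neither the spectrum nor the current fluctuations of this process were known.
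\end{abstract}

\section{Introduction}

The multiparticle asymmetric diffusion model (MADM) of Sasamoto and Wadati \cite{SW} is an integrable lattice gas without exclusion. A site can hold any number of particles, and they jump in groups, with a bias set by a parameter $0<\gam<1$. The model is the spin $s=\frac12$ member of the family of q-Hahn processes \cite{Pov,BC}, whose generators are Hamiltonians of non-compact XXZ spin chains \cite{F19}. Integrable reservoirs for this family were found by Frassek \cite{F22}.

In the rational limit $\gam\to1$ one obtains the open harmonic process. It has an absorbing dual and can be mapped to equilibrium, so that its spectrum does not depend on the reservoirs \cite{FGK,FG}; see \cite{CFG} for a recent multispecies version. Frassek and Sz\'ecs\'enyi \cite{FS} pointed out that no such route has been worked out for $\gam<1$. By a direct argument they obtained the steady state of the open MADM as a nested Jackson integral. This is the eigenvector with eigenvalue zero. The other eigenvalues, which govern relaxation, and the fluctuations of the current remained open.

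More is known when the sites are finite-dimensional. The open spin-$\frac12$ chain, and with it the open asymmetric simple exclusion process (ASEP), has been treated by Bethe ansatz under a constraint on the boundary parameters \cite{Nep,dGE}, and by separation of variables in general \cite{KMN}. The current cumulants of the open ASEP were found in \cite{GLMV} and derived from a Q-operator in \cite{LP}. Q-operators are also known for open chains that conserve the particle number \cite{DKM,FS15,VW}. These results do not cover the open MADM. There the particle number is neither bounded nor conserved, the Q-functions are not polynomials, and one has to find the analytic condition that quantises the spectrum.

In this paper we find this condition and prove that it is both necessary and sufficient. Section~\ref{sec:model} defines the process. Section~\ref{sec:res} states the results: Theorem~\ref{thm:spec} on the spectrum, which is the main one, and Theorem~\ref{thm:cur} on the current. In Section~\ref{sec:Q} we construct a Q-operator and show that every eigenvalue comes from the Baxter equation. Section~\ref{sec:conv} proves the converse, and Section~\ref{sec:cur} derives the current statistics. We conclude in Section~\ref{sec:con}. The appendices contain q-series identities and estimates.

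\section{The boundary-driven MADM and its higher spin version}\label{sec:model}

We write $(x)_n=\prod_{j=0}^{n-1}(1-x\gam^j)$ for $0\le n\le\infty$. Throughout, $N\ge1$ and $\gam,\nu,\beta_L,\beta_R\in(0,1)$, unless other values of $\beta_L,\beta_R$ are specified. The spin $s>0$ enters through $\nu=\gam^{2s}$.

\subsection{The process}

A configuration is $m=(m_1,\dots,m_N)\in\mathbb N_0^N$, and $|m|=\sum_i m_i$. For $1\le k\le n$ put
\begin{equation}
\rr(k|n)=\frac1{1-\gam^k}\,\frac{(\gam)_n(\nu)_{n-k}}{(\gam)_{n-k}(\nu)_n}.
\end{equation}
A group of $k$ particles leaves site $i$ to the right at rate $\rr(k|m_i)$, and to the left at rate $\nu^k\rr(k|m_i)$. Particles that leave the chain are removed. A group of $k\ge1$ particles is injected at site $1$ at rate $\beta_L^k/(1-\gam^k)$, and at site $N$ at rate $(\nu\beta_R)^k/(1-\gam^k)$. This is the open q-Hahn process of \cite{F22}. For $\nu=\gam$, multiplying all rates by $1-\gam$ gives the MADM of \cite{FS}.

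\subsection{The counting field}

Let $J_\tau$ be the net number of particles that have entered from the left reservoir up to time $\tau$. Let $L(m,m')$ be the generator in which the rate of each transition is multiplied by $z^{\Delta J}$, the diagonal loss terms being unchanged. It acts on functions by $g\mapsto Lg$ and on measures by $\psi\mapsto\psi L$. For $z=1$ it is the Markov generator. We allow all complex $z$ with
\begin{equation}\label{eq:dom}
\nu^{N+1}\beta_R<|z|<1/\beta_L .
\end{equation}
This is the condition under which $|z|=\rho_0\rho_1\cdots\rho_N$ with
\begin{equation}\label{eq:rho}
\nu<\rho_0<1/\beta_L,\qquad \nu<\rho_i<1\quad(0<i<N),\qquad \nu\beta_R<\rho_N<1 .
\end{equation}
Fix such numbers and set $\sigma_{N+1}=1$ and $\sigma_i=\sigma_{i+1}/\rho_i$. Then $\sigma_0=1/|z|$ and $\sigma_1>\dots>\sigma_N>1$. We let $L$ act on the Banach space $X$ of complex measures with
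\[
\|\psi\|=\sum_m|\psi(m)|\,\sigma^m<\infty,\qquad \sigma^m=\prod_{i=1}^N\sigma_i^{m_i}.
\]
Theorem~\ref{thm:spec} will show that the spectrum does not depend on the choice of the $\rho_i$.

\subsection{The eigenvalue problem}\label{sec:ev}

The rates $\rr(k|n)$ are bounded above, and bounded below by $(\gam)_\infty$. Write $L=-\mathcal N+V$, where $\mathcal N$ is multiplication by the total jump rate of the particles present. Then $\mathcal N(m)\ge(\gam)_\infty|m|$. In the weighted norm, the off-diagonal entries of $V$ that move $k$ particles are bounded by a constant times the $k$th power of one of
\[
\rho_i\ \ (1\le i\le N),\qquad \nu/\rho_i\ \ (0\le i<N),\qquad \beta_L\rho_0,\qquad \nu\beta_R/\rho_N .
\]
These numbers are less than $1$, so $V$ is bounded. Hence $L$, with the domain of $\mathcal N$, has compact resolvent and generates a compact semigroup. Its spectrum consists of isolated eigenvalues of finite multiplicity. Moreover $V$ is holomorphic in $z,\beta_L,\beta_R$ as long as $|\beta_L|,|\beta_R|<1$ and the moduli satisfy \eqref{eq:rho}.

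For $z>0$ the semigroup is positive and irreducible. By the Krein--Rutman theorem there is a simple dominant eigenvalue $\Lambda_0(z)$, with a positive eigenvector. The Dyson series in $V$ gives $\mathbb E_m[z^{J_\tau}]=\sum_{m'}e^{\tau L}(m,m')$, and therefore
\begin{equation}
\Lambda_0(z)=\lim_{\tau\to\infty}\tau^{-1}\log\mathbb E_m[z^{J_\tau}].
\end{equation}
This function is real-analytic in $z,\beta_L,\beta_R$ \cite[Ch.~VII]{Kato}. Its derivatives in $\log z$ at $z=1$ are the cumulants of the current per unit time.

\section{Baxter equation: spectrum and current}\label{sec:res}

For $v\in\CC^*$ put $\bv=1/(\nu v)$ and $Y=v^{-1}+\nu v$. We call $f$ \emph{symmetric} if $f(\bv)=f(v)$, that is, if it is a function of $Y$. Define
\begin{align}
A(v)&=\frac{(1-\nu v)^{2N+2}(\gam v-\beta_L)(1-\nu\beta_Rv)}{v^N(1-\nu v^2)(1-\gam\nu v^2)},\\
(\cD f)(v)&=A(v)\,[f(\gam v)-f(v)]+A(\bv)\,[f(v/\gam)-f(v)],\\
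\Pi(v)&=(\beta_L/v)_\infty(\nu\beta_Lv)_\infty,\qquad
\omega=\beta_L(z-1)+\nu^{N+1}\beta_R(z^{-1}-1).
\end{align}
Explicitly,
\[
A(\bv)=\frac{\nu^{N+1}(1-v)^{2N+2}(v-\beta_R)(\gam-\nu\beta_Lv)}{v^N(1-\nu v^2)(\gam-\nu v^2)} .
\]
A \emph{solution of the Baxter equation} is a symmetric function $\cQ\not\equiv0$ such that $\Pi\cQ$ is holomorphic on $\CC^*$ and
\begin{equation}\label{eq:bax}
\cD\cQ=t\,\cQ,\qquad t=-\omega Y^N+t_{N-1}Y^{N-1}+\dots+t_0,
\end{equation}
for some $t_0,\dots,t_{N-1}\in\CC$.

\begin{theorem}\label{thm:spec}
Assume \eqref{eq:dom}. A complex number $\Lambda$ is an eigenvalue of $L$ if and only if
\[
\Lambda=\cQ'(1)
\]
for a solution of the Baxter equation with $\cQ(1)=1$.
\end{theorem}

No parameter has to be generic or small. The condition on the poles of $\cQ$ is the quantisation condition. We will see that it selects a discrete set of polynomials $t$, and that each of them determines $\cQ$ up to a factor. At $z=1$ the steady state corresponds to $\cQ=1$ and $t=0$.

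For the dominant eigenvalue the equation can be solved further. Assume that
\begin{equation}\label{eq:gen}
\beta_R\ne\gam^n\beta_L,\qquad \nu^{N+1}\beta_R\neq\gam^{n+1}\beta_L,\qquad \nu\beta_L^2\gam^n\ne\gam\qquad\text{for all }n\ge0 .
\end{equation}
Let $U$ be a finite union of open discs, whose closures are disjoint and lie in $|v|<1$, such that
\[
0,\beta_L\in U,\qquad \gam\overline U\subset U,\qquad \beta_R\notin\overline U,\qquad \nu vv'\ne\gam\ \text{ for }v,v'\in\overline U .
\]
A small disc around $0$, together with small discs of equal radius around the remaining points $\gam^n\beta_L$, will do. Write $I[g]=\oint_{\partial U}g(v)\,\frac{dv}{2\pi iv}$, and set
\[
\varphi(x)=\sum_{k\ge0}\frac{\gam^kx}{1-\gam^kx},\qquad
j(v)=v\frac{d}{dv}\big(\varphi(v)-\varphi(\nu v)\big),\qquad
\zeta=\frac{\nu^{N+1}\beta_R}{z}.
\]
For the MADM, $j(v)=v/(1-v)^2$. Finally define
\begin{align}
F(v)&=\Big(1-\frac{\nu v^2}{\gam}\Big)\left(\frac{(\nu v)_\infty}{(v)_\infty}\right)^{2N+2}
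\frac{(\nu\beta_Rv)_\infty\,(\zeta/v)_\infty\,(\gam v/\zeta)_\infty}{(\nu\beta_Lv/\gam)_\infty\,(\beta_L/v)_\infty\,(v/\beta_R)_\infty},\\
(Kg)(v)&=\oint_{\partial U}\Big[\varphi\Big(\frac{\gam v}{v'}\Big)+\varphi\Big(\frac{\gam v'}{v}\Big)+\varphi(\nu vv')+\varphi\Big(\frac{\nu vv'}{\gam}\Big)\Big]g(v')\frac{dv'}{2\pi iv'} .
\end{align}
The kernel of $K$ is regular on $\partial U\times\partial U$.

\begin{theorem}\label{thm:cur}
Assume \eqref{eq:gen}. For small $B$ and $z$ near $1$, let $W$ be the unique small continuous solution on $\partial U$ of
\begin{equation}\label{eq:nlie}
W=-\log\big(1-B\,F\,e^{KW}\big).
\end{equation}
Then $I[F]\neq0$ at $z=1$, so the first of the equations
\begin{equation}\label{eq:par}
\log z=I[W],\qquad \Lambda_0(z)=I[jW]
\end{equation}
determines an analytic function $B(z)$ with $B(1)=0$. With this $B$ the second equation holds.
\end{theorem}

Expanding in $B$ gives every cumulant as a finite combination of contour integrals. With $F$ taken at $z=1$, the mean $J$ and the variance $\Delta$ per unit time are
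\begin{equation}\label{eq:JD}
J=\frac{I[jF]}{I[F]},\qquad
\Delta=\frac{I[(j-J)(F^2+2F\,KF)]}{I[F]^2}-\frac{2\,I[(j-J)\,\zeta\partial_\zeta F]}{I[F]} .
\end{equation}
The parameters excluded by \eqref{eq:gen} are covered by continuity. As a check, take $N=1$, $\nu=\gam$ and $\beta_R\to0$, and write $g_k=1/(1-\gam^k)$. Summing residues in \eqref{eq:JD} gives $J=g_2\beta_L+(6g_2g_3-4g_2^2)\beta_L^2+O(\beta_L^3)$, which agrees with the steady state of \cite{FS}.

\section{Every eigenvalue solves the Baxter equation}\label{sec:Q}

We construct a Q-operator and prove its functional relations first at the points $z=\gam^{-M}$, where it is dual to a finite matrix. The relations then extend to all $z$ by interpolation.

\subsection{The Q-operator as a discrete-time process}

Let $a=1/v$. For $0\le k\le n$ and $k\geq 0$ respectively, define
\begin{gather*}
b(k|n)=\frac{(\gam)_n\,(a)_k\,(\nu/a)_{n-k}}{(\gam)_k(\gam)_{n-k}(\nu)_n},\qquad
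p^+(k|n)=a^{n-k}b(k|n),\qquad p^-(k|n)=(\nu/a)^kb(k|n),\\
\pi_L(k)=\frac{(\beta_L)_\infty}{(a\beta_L)_\infty}\,\frac{(a)_k}{(\gam)_k}\,\beta_L^k,\qquad
\pi_R(k)=\frac{(a\beta_R)_\infty}{(\nu\beta_R)_\infty}\,\frac{(\nu/a)_k}{(\gam)_k}\,(a\beta_R)^k .
\end{gather*}
For $\nu<a<1$ these are probability distributions in $k$, and $p^\pm$ are Povolotsky's q-Hahn weights \cite{Pov}. Add an empty site $N+1$ and perform two steps.
\begin{enumerate}
\item Simultaneously, each site $i\le N$ sends $k_i$ particles to the right, with weight $p^+(k_i|m_i)$. In addition, site $1$ receives $j_L$ particles with weight $\pi_L(j_L)$, and site $N+1$ receives $j_R$ particles with weight $\pi_R(j_R)$.
\item Simultaneously, each site $i\le N+1$, which now holds $n_i$ particles, sends $l_i$ of them to the left, with weight $p^-(l_i|n_i)$. The particles that leave site $1$ and those that stay on site $N+1$ are discarded.
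\end{enumerate}
Let $Q(v)(m,m')$ be the sum, over all histories leading from $m$ to $m'$, of the product of the weights times $z^{j_L-l_1}$. For $z=1$ and $1<v<1/\nu$ it is a stochastic matrix. The splitting into two one-sided factors is the idea behind Derkachov's Q-operator for the closed rational chain \cite{Der}.

Let $\mathbb A=\{1<|v|<1/\nu\}$. The next lemma is proved in Appendix~\ref{app:est}.

\begin{lemma}\label{lem:an}
The following statements hold, with holomorphic dependence on the parameters as in Section~\ref{sec:ev}.
\begin{itemize}
\item[(a)] $Q(v)$ is a bounded operator on $X$, holomorphic in $v\in\mathbb A$.
\item[(b)] Each column $\Pi(v)\,Q(v)(\cdot,m')$ extends to a holomorphic function of $v\in\CC^*$ with values in $X^*$.
\item[(c)] Each row $Q(v)(m,\cdot)$ is holomorphic near $v=1$ with values in $X$. Entrywise, $Q(1)=\mathrm{Id}$ and $Q'(1)=L$.
\end{itemize}
\end{lemma}

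\subsection{Duality}

Let $z=\gam^{-M}$ with $M\ge1$. For $y=(y_0,\dots,y_N)\in\mathbb N_0^{N+1}$ with $|y|=M$ put
\[
\lambda_i=\gam^{y_i+\dots+y_N},\qquad h_y(m)=\prod_{i=1}^N\lambda_i^{m_i},
\]
so that $\lambda_0=1/z$ and $\lambda_{N+1}=1$. We define a finite matrix $\widehat Q(v)$ on these $y$, again in two steps.
\begin{enumerate}
\item Each site $i=0,\dots,N$ sends $k$ particles to the right with weight $p^-(k|y_i)$. This gives $(y'_0,\dots,y'_{N+1})$.
\item Each site $i=1,\dots,N$ sends $k$ particles to the left with weight $p^+(k|y'_i)$, and site $N+1$ sends back all its particles.
\end{enumerate}
The total weight is multiplied by $g_L(y_0')\,g_R(y'_{N+1})$, where
\[
g_L(n)=\prod_{k=1}^n\frac{1-a\beta_L\gam^{-k}}{1-\beta_L\gam^{-k}},\qquad g_R(n)=\frac{(a\beta_R)_n}{(\nu\beta_R)_n}.
\]
The following duality extends the bulk duality of \cite{Cor}. Related dualities for the open ASEP appear in \cite{BC2,Sch}.

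\begin{lemma}\label{lem:dual}
As power series in $\beta_L,\beta_R$, we have $Q(v)h_y=\sum_{y''}\widehat Q(v)(y,y'')\,h_{y''}$.
\end{lemma}

\begin{proof}
Sum first over the second step of $Q$. By \eqref{eq:cor}, site $i\le N+1$ contributes
\[
\sum_lp^-(l|n_i)\,\lambda_i^{n_i-l}\lambda_{i-1}^l=\sum_kp^-(k|y_{i-1})\,(\gam^k\lambda_i)^{n_i}.
\]
The new values $\lambda'_i=\gam^k\lambda_i$ equal $\gam^{y'_i+\dots+y'_{N+1}}$, so this is the first dual step. Now sum over the first step of $Q$. By \eqref{eq:bin}, the injections give
\[
\sum_k\pi_L(k)(z\lambda_1')^k=g_L(y_0'),\qquad \sum_k\pi_R(k)(\lambda'_{N+1})^k=g_R(y'_{N+1}).
\]
By \eqref{eq:cor} again, site $i\le N$ contributes
\[
\sum_kp^+(k|m_i)(\lambda'_i)^{m_i-k}(\lambda'_{i+1})^k=\sum_kp^+(k|y_i')\,(\gam^{-k}\lambda'_i)^{m_i}.
\]
This is the second dual step.
\end{proof}

\subsection{Bethe ansatz for the dual matrix}\label{sec:bethe}

The matrix $\widehat Q(v)$ is rational in $\beta_L,\beta_R$, so we may study it at unphysical values. Put $\alpha=\beta_L/\gam$ and consider two regimes:
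\[
\text{(I)}\quad \alpha>\nu^{-1/2},\ \ 0<\beta_R<1;\qquad\qquad \text{(II)}\quad\beta_L=\beta_R=0 .
\]
For roots $u_1,\dots,u_M$ let $q_i(v)=(1-u_i/v)(1-\nu u_iv)$ and $\cQ_u(v)=\prod_iq_i(v)/q_i(1)$. The Bethe equations are
\begin{equation}\label{eq:bethe}
\nu^{N+1}\Big(\frac{1-u_k}{1-\nu u_k}\Big)^{2N+2}\frac{(u_k-\beta_R)(1-\nu\alpha u_k)}{(u_k-\alpha)(1-\nu\beta_Ru_k)}\prod_{i\ne k}\frac{q_i(u_k/\gam)}{q_i(\gam u_k)}=1,\qquad k=1,\dots,M .
\end{equation}

\begin{lemma}\label{lem:roots}
In regime (I), the equations \eqref{eq:bethe} have $\binom{N+M}{M}$ different solution sets $u_k=\nu^{-1/2}e^{i\theta_k}$ with distinct $\theta_k\in(0,\pi)$. In regime (II) they have $\binom{N+M-1}{M}$ such sets. Each $\cQ_u$ satisfies \eqref{eq:bax} with $z=\gam^{-M}$.
\end{lemma}

\begin{proof}
We use the convexity argument of Yang and Yang \cite{YY}, as was done for the open q-boson system in \cite{vDEZ}. For $0\le c<1$ let $\vartheta_c$ be the odd increasing function with $e^{i\vartheta_c(\theta)}=(e^{i\theta}-c)/(1-ce^{i\theta})$. Then \eqref{eq:bethe} follows from
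\[
(2N+2)\,\vartheta_{\sqrt\nu}(\theta_k)+\delta(\theta_k)+\sum_{i\ne k}\big[\vartheta_\gam(\theta_k-\theta_i)+\vartheta_\gam(\theta_k+\theta_i)\big]=2\pi I_k,\qquad I_k\in\mathbb Z .
\]
Here $\delta=\vartheta_{\sqrt\nu\beta_R}+\vartheta_{1/(\sqrt\nu\alpha)}$ in regime (I), and $\delta=0$ in regime (II). These are the critical point equations of a strictly convex function of quadratic growth, so they have a unique real solution.

The left side increases in $\theta_k$, from $0$ at $\theta_k=0$ to $2\pi I_*$ at $\theta_k=\pi$. Here $I_*=N+M+1$ in regime (I) and $I_*=N+M$ in regime (II). Also, $\theta_k=\theta_l$ forces $I_k=I_l$. The choices $0<I_1<\dots<I_M<I_*$ therefore give the stated solutions.

If $f$ is a polynomial in $Y$, then so is $\cD f$. Indeed, the poles at $\nu v^2=\gam^{\pm1}$ cancel against the brackets, and a symmetric function has no simple pole at $\nu v^2=1$. Inserting
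\[
q_k(\gam u_k)=(1-\gam^{-1})(1-\gam\nu u_k^2),\qquad q_k(u_k/\gam)=(1-\gam)(1-\nu u_k^2/\gam)
\]
shows that \eqref{eq:bethe} is the statement $(\cD\cQ_u)(u_k)=0$. Thus $\cQ_u$ divides $\cD\cQ_u$. As $v\to0$ we have $v^NA(v)\to-\beta_L$ and $v^NA(\bv)\to-\nu^{N+1}\beta_R$. So the quotient has degree at most $N$, and its coefficient of $Y^N$ is $-\omega$.
\end{proof}

\begin{lemma}\label{lem:vec}
For each solution in Lemma~\ref{lem:roots}, the matrices $\widehat Q(v)$ have a common eigenvector with eigenvalue $\cQ_u(v)$.
\end{lemma}

\begin{proof}
Let $\xi(u)=(1-u)/(1-\nu u)$ and
\[
C(u)=\prod_{i<k}\frac{(u_k-\gam u_i)(u_k-\gam\bar u_i)}{(u_k-u_i)(u_k-\bar u_i)}\;\prod_k\frac{(1-u_k)(1-\nu\alpha u_k)}{1-\nu u_k^2},\qquad \bar u=\frac1{\nu u}.
\]
For a function $G$ of $M$ variables, let $\langle G\rangle$ be the sum of $CG$ over the $2^MM!$ points obtained from the roots by permutations and reflections $u_k\mapsto\bar u_k$. Describe $y$ by the positions $x_1\le\dots\le x_M$ of its particles, and put
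\[
\chi(x)=\Big\langle\prod_k\xi(u_k)^{x_k}\Big\rangle .
\]
By \eqref{eq:mac}, $\chi(0,\dots,0)=\prod_{k=1}^M(1-\gam^k)(\gam^{k-1}-\alpha)/(1-\gam)$, which is non-zero in both regimes. The bracket satisfies three relations:
\begin{itemize}
\item[(i)] $\langle(u_k-\gam u_{k+1})\,G\rangle=0$ if $G$ is invariant under $u_k\leftrightarrow u_{k+1}$;
\item[(ii)] $\langle\frac{u_1-\alpha}{1-u_1}\,G\rangle=0$ if $G$ does not depend on $u_1$;
\item[(iii)] $\langle\xi(u_M)^N\frac{u_M-\beta_R}{1-\nu u_M}\,G\rangle=0$ if $G$ does not depend on $u_M$.
\end{itemize}
In (i) the summand is odd under $u_k\leftrightarrow u_{k+1}$, and in (ii) it is odd under $u_1\mapsto\bar u_1$. In (iii) its dependence on $u=u_M$ is through
\[
\xi(u)^{N+1}\,\frac{(1-\nu\alpha u)(u-\beta_R)}{1-\nu u^2}\prod_{i<M}\frac{q_i(u/\gam)}{q_i(u)} .
\]
The ratio of this expression to its value at $\bar u$ is minus the left side of \eqref{eq:bethe}. So the terms again cancel in pairs.

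Take a block of $n$ consecutive indices. Let $P$ be a polynomial of degree at most one in each variable of the block, let $f$ be a function of one variable, and let $G$ be independent of the block. Consider
\[
\Big\langle G\,P\prod_{\text{block}}f(u_k)\Big\rangle .
\]
By (i), a monomial of $P$ that contains $u_k$ but not $u_{k+1}$ may have $u_k$ replaced by $\gam u_{k+1}$. Hence the bracket depends only on the polynomial $w\mapsto P(\gam^{n-1}w,\dots,\gam w,w)$. Identity \eqref{eq:saal} then allows the following replacements, in the presence of any factor $G\prod f(u_k)$:
\begin{align}
\prod_{\text{block}}\frac{1-\nu u_k/a}{1-\nu u_k}&\ \longrightarrow\ \sum_lp^-(l|n)\prod_{\text{last }l}\xi(u_k),\label{eq:r1}\\
\prod_{\text{block}}\frac{1-au_k}{1-u_k}&\ \longrightarrow\ \sum_lp^+(l|n)\prod_{\text{first }l}\xi(u_k)^{-1}.\label{eq:r2}
\end{align}

Now let the block be $\{1,\dots,n\}$ and $f=1/(1-u)$. By (i) and (ii), the bracket is a multiple of the value of $P$ at $u_k=\alpha\gam^{1-k}$. The choice $P=\prod(1-u_k)$ fixes the multiple. In the same way, for the last $n$ indices and $f=\xi^N/(1-\nu u)$, relations (i) and (iii) evaluate $P$ at $u_{M-k}=\gam^k\beta_R$. This gives two more replacements, valid in the presence of any factor independent of the block:
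\begin{equation}\label{eq:r3}
\prod_{k\le n}\frac{1-au_k}{1-u_k}\longrightarrow g_L(n),\qquad
\prod_{k>M-n}\xi(u_k)^{N+1}\frac{1-au_k}{1-u_k}\longrightarrow g_R(n)\prod_{k>M-n}\xi(u_k)^N .
\end{equation}

Since $\cQ_u$ is invariant under permutations and reflections of the roots,
\[
\cQ_u(v)\,\chi(x)=\Big\langle\prod_k\xi(u_k)^{x_k}\,\frac{1-\nu u_k/a}{1-\nu u_k}\,\frac{1-au_k}{1-u_k}\Big\rangle .
\]
Apply \eqref{eq:r1} to the particles of each site. This is the first dual step. Then apply \eqref{eq:r2} at the sites $1,\dots,N$, and \eqref{eq:r3} at the sites $0$ and $N+1$. This is the second dual step. The positions stay ordered throughout, and the result is $(\widehat Q(v)\chi)(x)$.
\end{proof}

\subsection{From $z=\gam^{-M}$ to all $z$}\label{sec:nec}

\begin{lemma}\label{lem:op}
The identity $Q(\bv)=Q(v)$ holds entrywise. The operators $Q(v)$, $v\in\mathbb A$, commute with each other and with $L$. For generic $v_0,\dots,v_N\in\mathbb A$, with $Y_i=Y(v_i)$, we have entrywise
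\begin{equation}\label{eq:det}
\sum_{i=0}^N\Big(\prod_{k\ne i}\frac{Q(v_k)}{Y_i-Y_k}\Big)(\cD Q)(v_i)=-\omega\prod_{k=0}^NQ(v_k).
\end{equation}
\end{lemma}

\begin{proof}
In regime (I), the eigenvectors of Lemma~\ref{lem:vec} have different eigenvalues $\cQ_u$, and their number is the size of $\widehat Q$. They are therefore a basis. So the $\widehat Q(v)$ commute and are symmetric in $v$. They also satisfy \eqref{eq:det}, which on an eigenvector says that the $N$th divided difference of $t$ is $-\omega$. By rationality, these three identities hold for $\widehat Q$ at all $\beta_L,\beta_R$.

Let $O$ be the difference of the two sides of one of these identities for $Q$. Let $O_*$ be a coefficient of its expansion in $\beta_L,\beta_R$. An injected particle costs a power of $\beta_L$ or $\beta_R$. Hence, for fixed $m$,
\[
\sum_{m'}O_*(m,m')\prod_i\lambda_i^{m'_i}
\]
is a Laurent polynomial in $\lambda_0=1/z,\lambda_1,\dots,\lambda_N$. By Lemma~\ref{lem:dual} it vanishes whenever all ratios $\lambda_i/\lambda_{i+1}$, $0\le i\le N$, are positive integer powers of $\gam$. So it vanishes identically, and $O_*=0$. By Lemma~\ref{lem:an}(a,b), the entries of $O$ are meromorphic in $(\beta_L,\beta_R)$ on a polydisc that contains $0$ and the given values, and they are holomorphic near $0$. Therefore $O=0$.

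By Lemma~\ref{lem:an}(b,c), the entrywise identity $Q(v)Q(v')=Q(v')Q(v)$ continues to $v'$ near $1$. Differentiating there gives $Q(v)L=LQ(v)$ entrywise. The columns of $L$ lie in $X^*$, so for $\psi$ in the domain of $L$ we get $(\psi Q(v))L=(\psi L)Q(v)$ componentwise. As $V$ is bounded, $\psi Q(v)$ lies in the domain as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spec}, ``only if'']
The eigenspace of $\Lambda$ is finite-dimensional and invariant under the commuting operators $Q(v)$, $v\in\mathbb A$. It contains a common eigenvector, $\psi Q(v)=\cQ(v)\psi$. Choose $m'$ with $\psi(m')\ne0$. Then
\begin{equation}\label{eq:Qpsi}
\cQ(v)=\frac1{\psi(m')}\sum_m\psi(m)\,Q(v)(m,m').
\end{equation}
By Lemmas~\ref{lem:an} and~\ref{lem:op}, $\Pi\cQ$ extends to a symmetric holomorphic function on $\CC^*$, with $\cQ(1)=1$ and $\cQ'(1)=\Lambda$. Applying \eqref{eq:det} to $\psi$ shows that the $N$th divided differences of $\cD\cQ/\cQ$ in $Y$ all equal $-\omega$. This is \eqref{eq:bax}.
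\end{proof}

\section{Every solution gives an eigenvalue}\label{sec:conv}

We switch off the reservoirs and follow a given solution. Replace $(\beta_L,\beta_R)$ by $(\kappa\beta_L,\kappa\beta_R)$ everywhere, keeping the same symbols. Here $\kappa$ lies in a disc $\mathbb D=\{|\kappa|<1+\varepsilon\}$, on whose closure the conditions of Section~\ref{sec:ev} hold. In terms of $\cP=\Pi\cQ$, equation \eqref{eq:bax} reads
\begin{equation}\label{eq:P}
\mathcal K\cP:=\tilde A(v)\cP(\gam v)+\tilde A(\bv)\cP(v/\gam)-T(v)\cP(v)=0,
\end{equation}
where $T(v)=A(v)+A(\bv)+t$ and
\[
\tilde A(v)=\gam v^{1-N}\,\frac{(1-\nu v)^{2N+2}(1-\nu\beta_Lv)(1-\nu\beta_Rv)}{(1-\nu v^2)(1-\gam\nu v^2)} .
\]
The function $\tilde A$ has no zeros or poles in $0<|v|\le1$. As $v\to0$ we have $\tilde A(\bv)=O(v^{-N-1})$ and $T=O(v^{-N})$. Let $\Sigma\subset\mathbb D\times\CC^N$ be the set of $(\kappa,t_0,\dots,t_{N-1})$ for which a solution exists.

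\subsection{The solutions form an analytic set}

\begin{lemma}\label{lem:uniq}
At each point of $\Sigma$ the solution is unique up to a factor.
\end{lemma}

\begin{proof}
Let $S_k$ be the maximum of $|\cP|$ on $|v|=\gam^k$. By \eqref{eq:P}, $S_{k+1}\le C(\gam^{-k}S_k+\gam^{-2k}S_{k-1})$. Hence
\[
\log S_k\le\tfrac12k^2|\log\gam|+O(k).
\]
On the other hand, suppose a non-zero holomorphic function on $\CC^*$ vanishes on $d$ sequences $(c\gam^k)_{k\ge0}$, counted with multiplicity. By Jensen's formula its logarithmic maximum on $|v|=\gam^k$ is at least $\frac d2k^2|\log\gam|-O(k)$. So a solution vanishes on at most one such sequence. The Wronskian $\Omega(v)=\cP_1(\gam v)\cP_2(v)-\cP_1(v)\cP_2(\gam v)$ of two solutions vanishes on at most two, unless it is zero.

Now $\tilde A(v)\Omega(v)=\tilde A(\bv)\Omega(v/\gam)$. The coefficient $\tilde A(\bv)$ has a zero of order at least $2N+1\ge3$ at $v=1$, and no pole at $v=\gam^k$ for $k\ge1$. Thus $\Omega$ vanishes to third order at every $\gam^k$, $k\ge0$, and so $\Omega=0$. It follows that $\cP_1/\cP_2$ is invariant under $v\mapsto\gam v$, that is, elliptic. A non-constant elliptic function has at least two poles per period, which would make $\cP_2$ vanish on two sequences.
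\end{proof}

Let $\mathcal H_r$ be the Hardy space of symmetric functions on $r<|v|<1/(\nu r)$, and fix $r\le\gam/2$. The operator $\mathcal K$ maps $\mathcal H_{\gam r}$ into $\mathcal H_r$. Indeed, its apparent poles cancel as in Lemma~\ref{lem:roots}, because $A$ and $\tilde A$ have the same residues at $\gam\nu v^2=1$. It depends holomorphically on $(\kappa,t)$. Elements of its kernel extend to $\CC^*$ by \eqref{eq:P}.

Identify functions in these spaces with their parts of non-positive degree in $v$. The last two terms of $\mathcal K$ are compact. Up to a compact operator, the first is the Toeplitz operator with symbol $\tilde A$ on $|v|=r$. So $\mathcal K$ is Fredholm of index $1-N$.

By Lemma~\ref{lem:uniq}, the cokernel has dimension $N$ at each point of $\Sigma$. Lyapunov--Schmidt reduction shows that $\Sigma$ is locally the zero set of $N$ holomorphic functions, on which $\cP$ can be chosen holomorphically. In particular, every irreducible component of $\Sigma$ has dimension at least one.

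\subsection{Solutions do not escape to infinity}

\begin{lemma}\label{lem:big}
Any sequence in $\Sigma$ with $\|t\|\to\infty$ has a subsequence along which $\gam^nt_{N-1}\to1$ for some integers $n\to\infty$.
\end{lemma}

\begin{proof}
We may assume that $\kappa$ converges and that $t/\|t\|$ converges to a non-zero polynomial $t_\infty$. Its degree is $N-1-d$ with $d\ge0$. Choose $r\le\gam/2$ so small that $t_\infty$ has no zeros in $0<|v|\le2r$. Far along the sequence, on $r/2<|v|<2r$,
\[
T/\tilde A=c\,(v/r)^d\,e^{g(v)},\qquad |c|\to\infty,
\]
where $g$ is holomorphic, uniformly bounded and has no constant Laurent term. If $d=0$, then $c\sim t_{N-1}/\gam$.

Solve $h(\gam v)-h(v)=g(v)$ by Laurent series. Then $h$ is uniformly bounded on $\gam r\le|v|\le r$. For $f=\cP e^{-h}$, equation \eqref{eq:P} gives
\[
|f(\gam v)-c\,(v/r)^df(v)|\le C\,|\cP(v/\gam)|\qquad\text{on }|v|=r .
\]
Since $\cP$ is symmetric, its $L^2$ mean on $|v|=r/\gam$ is at most its $L^2$ mean on $|v|=r$. So the Fourier coefficients $f_k$ of $f$ on $|v|=r$ satisfy
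\[
\epsilon_k:=\gam^kf_k-cf_{k-d},\qquad \|\epsilon\|_{\ell^2}\le C\|f\|_{\ell^2}.
\]

Suppose $d\ge1$. Choose $k_*$ with $\gam^{k_*}\le\gam^{-1/2}|c|<\gam^{k_*-1}$. Then
\[
|f_k|\le\frac{|\epsilon_k|}{|c|}+\gam^{1/2}|f_{k-d}|\quad(k<k_*),\qquad
|f_k|\le\frac{|\epsilon_{k+d}|}{|c|}+\gam^{1/2}|f_{k+d}|\quad(k\ge k_*).
\]
Hence $(1-\gam^{1/2})\|f\|\le2\|\epsilon\|/|c|$, which is impossible for large $|c|$. So $d=0$, and then $|\gam^k-c|\le C$ for some $k$. This proves the claim.
\end{proof}

Let $R=\gam^{-n-1/2}$ with $n$ large. By the lemma, $\Sigma$ has no point with $|t_{N-1}|=R$, and its part $\Sigma_R$ with $|t_{N-1}|<R$ is bounded. The projection $\Sigma_R\to\mathbb D$ is therefore proper. Its fibres are compact analytic subsets of $\CC^N$, hence finite. By the proper mapping theorem, \emph{every irreducible component of $\Sigma_R$ is a curve that projects onto $\mathbb D$.}

\subsection{Empty reservoirs}

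\begin{lemma}\label{lem:zero}
Let $(0,t)\in\Sigma$. Its solution has $\cQ(1)\neq0$, and near this point $\Sigma$ is the graph of a holomorphic function of $\kappa$. Moreover, $(0,t)$ is a limit of points of $\Sigma$ with $\kappa\ne0$ at which $\cQ'(1)/\cQ(1)$ is an eigenvalue of $L$.
\end{lemma}

\begin{proof}
At $\kappa=0$ we have $\Pi=1$, and all three coefficients in \eqref{eq:P} are $O(v^{1-N})$. Thus $S_{k+1}\le C(S_k+S_{k-1})$, so $\cQ$ is a polynomial in $Y$, say of degree $n$. We have
\[
\cD Y^n=e_nY^{n+N-1}+\dots,\qquad e_n=(\gam^{-n}-1)(\gam-\nu^{N+1}\gam^n),
\]
and $e_n$ is strictly increasing. In particular $t_{N-1}=e_n$.

We count solutions as in Heine--Stieltjes theory \cite{Sha}. For fixed $n$, \eqref{eq:bax} is a system of $n+N-1$ bilinear equations for $[\cQ]\in\mathbb P^n$ and $(1:t_0:\dots:t_{N-2})\in\mathbb P^{N-1}$. It has no solution at infinity, and finitely many solutions altogether. By B\'ezout's theorem their number, with multiplicity, is $\binom{N+n-1}{n}$. Regime (II) of Lemma~\ref{lem:roots}, with $M=n$, provides that many distinct solutions; for $n=0$ the solution is $\cQ=1$. Hence every solution is simple and is a multiple of some $\cQ_u$. We normalise it by $\cQ(1)=1$.

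Consider the linearised equation $(\cD-t)\,\delta\cQ=\delta t\,\cQ$ with $\delta\cQ\in\mathcal H_{\gam r}$ and $\deg\delta t<N$. The same growth bound shows that $\delta\cQ$ is a polynomial. Comparing leading terms gives $\deg\delta\cQ\le n$, and then $\deg\delta t\le N-2$. By simplicity, $\delta t=0$ and $\delta\cQ$ is a multiple of $\cQ$. So the derivative of $(t,\cP)\mapsto\mathcal K\cP$, which has index one, has a one-dimensional kernel and is onto. The implicit function theorem and Lemma~\ref{lem:uniq} show that $\Sigma$ is locally a graph.

Next we show that $\cQ$ is a joint eigenvalue of the $Q(v)$ at $\kappa=0$. For $n=0$ the empty configuration is an eigenvector. For $n\ge1$, take $z=\gam^{-n}$ for a moment. The $h_y$ are linearly independent, so Lemmas~\ref{lem:dual} and~\ref{lem:vec} give a function $g\ne0$ with $Q(v)g=\cQ(v)g$ for all $v$. At $\kappa=0$ the matrix $Q(v)$ never increases $|m|$, and its finite diagonal blocks do not depend on $z$. Restricting $g$ to the smallest $|m|$ at which it is non-zero shows that $\cQ$ is a joint eigenvalue of one of these blocks. Hence, for every $z$, there is a finitely supported $\psi\neq0$ with $\psi Q(v)=\cQ(v)\psi$, and so $\psi L=\cQ'(1)\psi$.

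For small $\kappa$, consider the Riesz projection of $L$ for a small circle around $\cQ'(1)$. It has finite rank, is continuous in $\kappa$ and commutes with the $Q(v)$, $v\in\mathbb A$. Joint eigenvalues of commuting matrices vary continuously. So along a sequence of positive $\kappa\to0$ there are joint unit eigenvectors of $L$ and the $Q(v)$ that converge to a joint eigenvector with eigenvalue $\cQ$. By Section~\ref{sec:nec} they give solutions $(\cQ_\kappa,t_\kappa)$ of the Baxter equation for which $\cQ_\kappa'(1)$ is an eigenvalue. By \eqref{eq:Qpsi} and Lemma~\ref{lem:an}(b), $\Pi\cQ_\kappa\to\cQ$ locally uniformly on $\CC^*$. Hence $t_\kappa\to t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spec}, ``if'']
A solution with $\cQ(1)=1$ is a point of some $\Sigma_R$ with $\kappa=1$. Let $\mathcal C$ be an irreducible component through it. Remove from $\mathcal C$ the discrete set where $\cP(1)=0$. What remains is an irreducible curve $\mathcal C'$, on which $\Lambda=\cQ'(1)/\cQ(1)$ is holomorphic.

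The operators $L$ form a holomorphic family in $\kappa$ with compact resolvent. So the pairs $(\kappa,\Lambda)$ with $\Lambda$ an eigenvalue form an analytic subset of $\mathbb D\times\CC$ \cite[Ch.~VII]{Kato}. Its preimage in $\mathcal C'$ is analytic. The curve $\mathcal C$ contains a point with $\kappa=0$. By Lemma~\ref{lem:zero}, this point lies in $\mathcal C'$ and is an accumulation point of the preimage. The preimage is therefore all of $\mathcal C'$.
\end{proof}

\section{Current statistics}\label{sec:cur}

We prove Theorem~\ref{thm:cur}. The passage from a Wronskian to an integral equation follows the method developed for the ASEP in \cite{Pro,LP}. For the open ASEP, the second solution of the Baxter equation is the reflection of the first. Here $\cQ$ is its own reflection, and we use a power series instead. This is the origin of the $z$-dependent theta function in $F$.

Let $(\cQ,t)$ belong to $\Lambda_0(z)$, with $z$ near $1$. The eigenvalue is simple, so by \eqref{eq:Qpsi} both $\cQ$ and $t$ are holomorphic in $z$. At $z=1$ the rows of $Q(v)$ sum to one, so $\cQ=1$ and $t=0$ there.

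\subsection{The Wronskian}

With $T$ as in \eqref{eq:P}, we look for $f=1+O(v)$ with
\begin{equation}\label{eq:f}
zA(v)f(\gam v)+z^{-1}A(\bv)f(v/\gam)=T(v)f(v).
\end{equation}
After division by $z^{-1}A(\bv)$, the coefficients are holomorphic near $\overline U$. The equation holds at order $v^0$ by the definition of $\omega$. At order $v^n$, the $n$th Taylor coefficient of $f$ is multiplied by
\[
(\gam^{-n}-1)\Big(1-\frac{z^2\gam^n\beta_L}{\nu^{N+1}\beta_R}\Big).
\]
This factor is non-zero by \eqref{eq:gen} and grows like $\gam^{-n}$, so the series converges near $0$. Equation \eqref{eq:f} extends $f$ meromorphically to $\CC$, with no poles on $\gam^{-1}\overline U$. It is holomorphic in $z$, and $f=1$ at $z=1$.

Put $\Omega(v)=z\cQ(v/\gam)f(v)-\cQ(v)f(v/\gam)$. Equations \eqref{eq:bax} and \eqref{eq:f} give
\[
zA(v)\,\Omega(\gam v)=A(\bv)\,\Omega(v).
\]
The function $F$ satisfies the same equation, so $\Omega/F$ is elliptic. Near $v=0$, the poles of $\Omega$ are at most simple and lie at the points $\gam^n\beta_L$. There $F$ is a non-vanishing multiple of $(\zeta/v)_\infty(\gam v/\zeta)_\infty/(\beta_L/v)_\infty$. So $\Omega/F$ has at most one simple pole per period, and it is constant.

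\subsection{The integral equation}

Near $\partial U$ define the small function
\[
W(v)=\log\frac{z\,\cQ(v/\gam)f(v)}{\cQ(v)f(v/\gam)},\qquad\text{so that}\qquad 1-e^{-W}=\frac{\mathrm{const}\cdot F(v)}{\cQ(v/\gam)f(v)} .
\]
Outside $U$ and its reflection, $\cQ$ is holomorphic and close to $1$. There Cauchy's formula and the symmetry of $\cQ$ give
\[
\log\cQ(v)=c+\ell(v)+\ell(\bv),
\]
where $\ell$ is holomorphic outside $U$ and $\ell(\infty)=0$. The function $g(v)=\ell(\bv)-\log f(v)$ is holomorphic on $\gam^{-1}\overline U$, and $g(0)=0$. We obtain
\[
W(v)=\big[\ell(v/\gam)-\ell(v)\big]+\big[\log z+g(v/\gam)-g(v)\big].
\]
The first bracket is holomorphic outside $U$ and vanishes at infinity. The second is holomorphic in $U$. Hence $I[W]=\log z$. Writing each bracket as a Cauchy integral of $W$ and summing over powers of $\gam$, we find
\[
\ell(x)=-I\big[W(v)\,\varphi(v/x)\big]\quad(x\notin\overline U),\qquad
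g(x)=I\big[W(v)\,\varphi(\gam x/v)\big]\quad(x\in\overline U).
\]
Therefore, on $\partial U$,
\[
-\log\big[\cQ(v/\gam)f(v)\big]=-c+g(v)-\ell(v/\gam)-\ell(\bv)-\ell(\gam\bv)=-c+(KW)(v).
\]
This is \eqref{eq:nlie}, with a constant $B$ that is holomorphic in $z$ and vanishes at $z=1$. The small solution of \eqref{eq:nlie} is unique by contraction. Furthermore,
\[
\Lambda_0(z)=\cQ'(1)=\ell'(1)-\nu^{-1}\ell'(1/\nu)=I[jW].
\]
Finally, differentiating $\log z=I[W]$ at $z=1$ gives $B'(1)\,I[F]=1$, so $I[F]\ne0$. This proves Theorem~\ref{thm:cur}. The expansion $W=BF+B^2(\frac12F^2+F\,KF)+O(B^3)$, together with $z\partial_zF=-\zeta\partial_\zeta F$, gives \eqref{eq:JD}.

\section{Conclusion}\label{sec:con}

We have reduced the spectrum of the boundary-driven MADM, and of the open q-Hahn process of any spin, to one difference equation, with no missing and no spurious eigenvalues. The role that the absorbing dual plays in the rational case is taken here by the finite dual systems at $z=\gam^{-M}$. Only finitely many of these points satisfy \eqref{eq:dom}, but at small reservoir densities they determine the Q-operator completely. By Lemma~\ref{lem:op}, the steady state of \cite{FS} is also stationary for the discrete-time processes $Q(v)$.

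We have not determined the multiplicities of the eigenvalues, nor their behaviour at large $N$. It would be interesting to extract the spectral gap from \eqref{eq:bax}, and to reconstruct the eigenvectors from $\cQ$ by separation of variables.

\appendix

\section{Basic q-series identities}

The q-binomial theorem \cite[\S1.3]{GR} states that
\begin{equation}\label{eq:bin}
\sum_{k\ge0}\frac{(c)_k}{(\gam)_k}x^k=\frac{(cx)_\infty}{(x)_\infty},\qquad|x|<1 .
\end{equation}
Let
\[
\Phi_p(k|n)=p^k\,\frac{(\gam)_n(\nu/p)_k(p)_{n-k}}{(\gam)_k(\gam)_{n-k}(\nu)_n},
\]
so that $p^-(k|n)=\Phi_{\nu/a}(k|n)$ and $p^+(k|n)=\Phi_a(n-k|n)$. Corwin's identity \cite[Prop.~1.2]{Cor}, which is polynomial in $p$, reads
\begin{equation}\label{eq:cor}
\sum_{k=0}^n\Phi_p(k|n)\gam^{ky}=\sum_{k=0}^y\Phi_p(k|y)\gam^{kn},\qquad n,y\in\mathbb N_0 .
\end{equation}
The q-Saalsch\"utz sum \cite[\S1.7]{GR} gives
\begin{equation}\label{eq:saal}
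\sum_{k=0}^n\Phi_p(k|n)\frac{(w)_k}{(\nu w)_k}
=\frac{(p)_n}{(\nu)_n}\,{}_3\phi_2\!\left(\genfrac{}{}{0pt}{}{\gam^{-n},\,\nu/p,\,w}{\nu w,\,\gam^{1-n}/p};\gam,\gam\right)
=\frac{(pw)_n}{(\nu w)_n}.
\end{equation}
We also use the normalisation of the Hall--Littlewood polynomials of type $BC$, which goes back to Macdonald; see \cite[Section~2]{Ven}. Summing over all permutations and inversions of $x_1,\dots,x_M$,
\begin{equation}\label{eq:mac}
\sum\ \prod_{i<k}\frac{(1-qx_k/x_i)(1-qx_ix_k)}{(1-x_k/x_i)(1-x_ix_k)}\prod_k\frac{(1-cx_k)(1-c'x_k)}{1-x_k^2}
=\prod_{k=1}^M\frac{(1-q^k)(1-cc'q^{k-1})}{1-q}.
\end{equation}
For $x_k=\sqrt\nu u_k$, $q=1/\gam$, $c=\nu^{-1/2}$ and $c'=\sqrt\nu\alpha$, the summand is $\gam^{-M(M-1)}C(u)$.

\section{Proof of Lemma~\ref{lem:an}}\label{app:est}

All constants below are locally uniform in $v$ and in the parameters, so the estimates also give holomorphy.

\paragraph{Part (a).}
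We have $|b(k|n)|\le C$, $|\pi_L(k)|\le C|\beta_L|^k$ and $|\pi_R(k)|\le C|a\beta_R|^k$. So the weight of a history, multiplied by $\sigma^{m'}/\sigma^m$, is at most a constant times a product of one factor per particle.
\begin{itemize}
\item A particle that starts at site $i$ contributes $|a|$ if it does not move, $\nu/\rho_{i-1}$ if it moves only left, $\rho_i$ if it moves only right, and $\nu/|a|$ if it moves twice.
\item A particle injected on the left contributes $|\beta_L|\rho_0$ or $\nu|\beta_L/a|$.
\item A particle injected on the right contributes $|a\beta_R|$ or $\nu|\beta_R|/\rho_N$.
\end{itemize}
For $v\in\mathbb A$ all these factors are less than $1$. The number of histories with given $m,j_L,j_R$ is polynomial in $|m|+j_L+j_R$. This proves (a).

\paragraph{Part (b).}
Fix $m'$. Since $m_i'=n_i-l_i+l_{i+1}$, the numbers $l_2,\dots,l_{N+1}$, $n_2,\dots,n_N$ and $p:=n_1-l_1$ are bounded. The only unbounded data of a history are $j_L$, $j_R$, $k_N$ and $e:=m_1-k_1$. Thus $Q(v)(m,m')$ is a sum of $O(1+|m|)$ terms. Each is a bounded holomorphic factor times
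\[
\Big(\frac\nu z\Big)^e\,\frac{(a\beta_R)_\infty}{(a\beta_L)_\infty}
\Big(\sum_k\Big(\frac{\nu\beta_L}a\Big)^k\frac{(a)_k}{(\gam)_k}\,b(e+k-p\,|\,e+k)\Big)
\Big(\sum_k(a\beta_R)^k\frac{(\nu/a)_k}{(\gam)_k}\,b(l_{N+1}\,|\,k_N+k)\Big).
\]
Both sums have the form $\sum_kx^kG(\gam^k)$ for $k\ge k_0$. By $(c)_n=(c)_\infty/(c\gam^n)_\infty$, the function $G(w)=\sum_iG_iw^i$ is holomorphic and bounded on a fixed disc around $0$, uniformly in $e$ and $k_N$. For $k_0$ large,
\[
\sum_{k\ge k_0}x^kG(\gam^k)=\sum_{i\ge0}G_i\,\frac{(\gam^ix)^{k_0}}{1-\gam^ix}.
\]
After multiplication by $(x)_\infty$ this is entire in $x$, with uniform bounds on compact sets.

For $x=a\beta_R$ the factor $(x)_\infty$ is already present. For $x=\nu\beta_L/a$ it is supplied by $\Pi=(a\beta_L)_\infty(\nu\beta_L/a)_\infty$, which also cancels the prefactor. Hence
\[
|\Pi(v)Q(v)(m,m')|\le C(1+|m|)\max(1,\nu/|z|)^{m_1}.
\]
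Since $\nu/|z|<\sigma_1$ and $\sigma_i>1$ for $1\le i\le N$, this is at most $C\sigma^m$. This proves (b).

\paragraph{Part (c).}
For fixed $m$, only the factors of the injected particles matter in the estimate of part (a). They remain less than $1$ near $v=1$, so the rows are holomorphic there. At $a=1$ no particle moves and $j_L=0$, so $Q(1)=\mathrm{Id}$. For $k\ge1$, to first order in $v-1$,
\[
p^+(k|n)\simeq(v-1)\,\rr(k|n),\qquad p^-(k|n)\simeq(v-1)\,\nu^k\rr(k|n),\qquad \pi_L(k)\simeq(v-1)\frac{\beta_L^k}{1-\gam^k}.
\]
At $a=1$ we also have $\pi_R(n)\,\rr(k|n)=\pi_R(n-k)\beta_R^k/(1-\gam^k)$. So site $N+1$ emits $k$ particles at rate $(\nu\beta_R)^k/(1-\gam^k)$. These are the off-diagonal entries of $L$. The diagonal entries agree too: to first order they do not depend on $z$, and at $z=1$ the rows of $Q(v)$ sum to one. \qed

\end{document}
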